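\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Learning Curves of Soft Margin Classifiers beyond the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the generalization error of Soft Margin Classifiers (SMCs) that learn a linear rule from gaussian patterns with general covariance, in finite or infinite dimension. Three scalar equations give this error with small \emph{relative} deviation when an effective dimension is large, without fixing the ratio between the numbers of examples and of inputs. For isotropic patterns we prove the $2/3$ power law of Risau-Gusman and Gordon, with explicit prefactors and uniformly in the training set size. For covariance eigenvalues decaying like $j^{-a}$ we obtain the learning curves as functions of the hyperparameter. Their hard margin limit proves the scaling law predicted by Cui et al. Contrary to what was expected, a tuned soft margin can improve the \emph{exponent} of the learning curve, although the labels are noiseless. This happens exactly when $a<2$ and the teacher's source exponent exceeds $1/2$.
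\end{abstract}
\maketitle

\section{Introduction}

A classifier trained on $M$ examples is judged by its generalization error $\epsilon_g$, the probability that it disagrees with the teacher on a new pattern. A Support Vector Machine~\cite{CV} represents each pattern by a vector $x$ of $N$ features and answers ${\rm sign}(w\cdot x)$. Given patterns $x_i$ with classes $\tau_i=\pm1$, its soft margin version chooses the weights that minimize
\begin{equation}\label{cost}
E_{C,k}(w)=\frac12\|w\|^2+C\sum_{i=1}^M(1-h_i)_+^k ,\qquad h_i=\tau_i\,w\cdot x_i ,
\end{equation}
where $t_+=\max(t,0)$ and $k$ is $1$ or $2$. For $C=\infty$ all the aligned fields $h_i$ must be at least $1$. This is the hard margin classifier, which we treat as the case $k=2$, $C=\infty$.

Risau-Gusman and Gordon~\cite{RG,RG2} analyzed (\ref{cost}) with replicas, for isotropic gaussian patterns and $N,M\to\infty$ at fixed $\alpha=M/N$. For a linear teacher and large $\alpha$ they found $\epsilon_g\propto C^{-1/6}\alpha^{-2/3}$ at fixed $C$. With the best $C$ and $k=2$ they found $0.449/\alpha$, which lies between the hard margin value $0.5005/\alpha$ and the bayesian value $0.442/\alpha$~\cite{OH}. Formulas of this type have since been proved for isotropic patterns~\cite{Aubin} and for general covariances~\cite{MRSY,Loureiro}. These proofs concern $M$ proportional to $N$, and they control $\epsilon_g$ additively.

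The feature space of a kernel is usually infinite dimensional and very anisotropic, and there $\epsilon_g$ tends to zero while $M/N=0$. Cui et al.~\cite{Cui} modelled it by gaussian features with power law variances. They conjectured that the equations of~\cite{Loureiro} still apply, and deduced the exponent of the hard margin learning curve. They also found that the hard margin is asymptotically optimal for teachers of infinite norm, and expected the same of smoother teachers. The rigorous results that we know in this setting are upper bounds~\cite{SC,HK}. Dimension-free formulas with small relative error are available for ridge regression and spectral filters~\cite{CM,Cheng}, where the estimator has a closed form.

In this paper we prove such a formula for SMCs. It confirms the exponent of~\cite{Cui}, and shows that the expectation about smooth teachers is false. Tuning $C$ gains about ten percent for isotropic patterns, but it may gain a power of $M$ for anisotropic ones. The proof uses Gordon's comparison inequality~\cite{Gordon}, in the two-sided manner developed in~\cite{Stojnic,TOH,MM}. We apply it conditionally on the teacher's fields; a conditional comparison was used by Han~\cite{Han} to treat vanishing risks in constrained least squares. The hinge loss has no curvature to exploit, and we replace curvature by a rearrangement of the Lagrange multipliers.

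Section~\ref{sec:approach} presents the model and the general formula. Learning curves are derived in section~\ref{sec:curves}, and $C$ is optimized in section~\ref{sec:opt}. Section~\ref{sec:disc} discusses the mechanism and the limits of the results. The longer proofs are in the Appendix.

\section{Statistical mechanics approach}\label{sec:approach}

The patterns are $x=\Sigma^{1/2}z$, where $z$ has independent standard gaussian components and $2\le N\le\infty$. The covariance $\Sigma$ is diagonal, with entries $\omega_j>0$ and $\sum_j\omega_j<\infty$. The classes are $\tau={\rm sign}(e\cdot z)$, where $\|e\|=1$. The teacher's vector $w_0=\Sigma^{-1/2}e$ may have infinite norm.

We describe a student by
\[
u=\Sigma^{1/2}w=r_ue+v_u,\qquad v_u\perp e,\qquad \sigma_u=\|v_u\| .
\]
Then $\pi\epsilon_g$ is the angle between $u$ and $e$, so that $\tan(\pi\epsilon_g)=\sigma_u/r_u$.

The covariance and the teacher enter through four functions of a spectral cutoff $\lambda>0$. Put
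\[
F=\Sigma(\Sigma+\lambda)^{-1},\quad p=e\cdot Fe,\quad b=\frac{Fe}{p}-e,\quad T=F-\frac{(Fe)(Fe)^{\top}}{p},
\]
and define
\begin{equation}
U=\frac{1-p}{p},\qquad B=\|b\|^2,\qquad d_1=\tr T,\qquad d_2=\tr T^2 .
\end{equation}
We have $b\perp e$, $Te=0$ and $0\le T\le F<1$. It follows that $B\le U$ and $0<d_2<d_1$. By interlacing, $d_j$ differs from $\tr F^j$ by at most $1$, so it roughly counts the eigenvalues above $\lambda$. The function $U$ increases from $0$ to $\infty$ with $\lambda$.

The algorithm enters through
\begin{equation}
(n,\Delta)=(d_1,\;C\lambda d_1)\ \ \text{for }k=1,\qquad
(n,\Delta)=\Big(d_1+\frac1{2C\lambda},\;\infty\Big)\ \ \text{for }k=2 .
\end{equation}
Let $\xi$ be a standard gaussian variable and $s$ the absolute value of an independent one. Write
\[
t=1-rs+\sigma\xi,\qquad \varphi=\varphi(t)=\min(t_+,\Delta).
\]
The equations for the three positive order parameters $\lambda,r,\sigma$ are
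\begin{subequations}\label{sys}
\begin{align}
n&=M\Pr(0<t<\Delta),\label{E1}\\
nUr&=M\,\E[s\varphi],\label{E2}\\
\sigma^2&=Br^2+d_2\beta^2,\qquad \beta^2\equiv M\,\E[\varphi^2]/n^2 .\label{E3}
\end{align}
\end{subequations}
Apart from the rank one correction in $T$, they are a rewriting of the saddle point equations known in the proportional limit~\cite{Loureiro}. For $\Sigma=I/N$ and $N\to\infty$ they become those of~\cite{RG}, whose parameters are given by $r=R\sqrt Q$, $\sigma^2=Q(1-R^2)$ and $x=\lambda d_1$. Our first result is that no limit is needed.

\begin{theorem}\label{T1}
For every $\Lambda\ge1$ there is a constant $K$, depending only on $\Lambda$, with the following property. Let $\Sigma,e,N,M,C$ and $k\in\{1,2\}$ be arbitrary, and let $(\lambda,r,\sigma)$ solve (\ref{sys}) with $r\ge1/\Lambda$ and $\sigma\le\Lambda$. Put
\[
\epsilon_*=\frac1\pi\arctan\frac\sigma r,\qquad D=\frac{M\sigma^2}{r}.
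\]
Then $D\ge d_2/K$, and for every $0<\delta<1$ the minimizer of (\ref{cost}) satisfies
\begin{equation}
\Pr\big(|\epsilon_g-\epsilon_*|>\delta\,\epsilon_*\big)\le\frac{K}{\delta^4D}.
\end{equation}
\end{theorem}

Thus $\epsilon_g$ is self-averaging, however small it is, once many eigenvalues lie above the cutoff. The conditions on $r$ and $\sigma$ are verified in the next section.

\section{Learning curves}\label{sec:curves}

We write $X\asymp Y$ if $X/Y$ stays between two positive constants, and $X\simeq Y$ if $X/Y\to1$. For the random variable $\epsilon_g$, the first relation is meant with probability tending to one and the second in probability. Define $\lambda_0$ by $U(\lambda_0)=1$, and let
\[
\cN(\lambda)=d_1+\frac1{C\lambda}.
\]

\begin{theorem}\label{T2}
Assume that for some $\theta>0$
\begin{equation}\label{reg}
\min\{B/U,\;d_2/d_1\}\le1-\theta\qquad\text{for all }\lambda\le\lambda_0 .
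\end{equation}
There are constants $K$ and $\Lambda$, depending only on $\theta$, such that for $M\ge K\cN(\lambda_0)$ the system (\ref{sys}) has a solution with $\lambda\le\lambda_0$. Every such solution satisfies the hypotheses of Theorem~\ref{T1}, and
\begin{equation}\label{law}
M\sqrt U\asymp d_1+\frac1{C\lambda},\qquad
\epsilon_*^2\asymp B+\frac{d_2\sqrt U}{M},
\end{equation}
with constants that depend only on $\theta$.
\end{theorem}

The first relation in (\ref{law}) fixes the cutoff, and the second gives the learning curve. At fixed $\theta$, the constants become explicit in two limits, both derived in the Appendix. If $U$, $B/U$ and $C\lambda d_1$ tend to zero, then
\begin{equation}\label{soft}
CM\lambda\sqrt U\simeq\frac{c_k}{2k},\qquad
\pi^2\epsilon_*^2\simeq B+c_k\frac{d_2\sqrt U}{M},\qquad c_1=\sqrt\pi,\quad c_2=\sqrt{\pi/3}.
\end{equation}
If $U\to0$ and $k=2$, with any $C\le\infty$, then
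\begin{equation}\label{hard}
\frac{6G_1}{G_3}\simeq\frac BU+\frac{2d_2}{n},\qquad
\epsilon_*\simeq\frac{n}{\sqrt{2\pi}\,G_1M},\qquad
U\simeq\frac{\pi^2\epsilon_*^2\,G_3}{6G_1},
\end{equation}
where $G_j=\E(\kappa+\xi)_+^j$ and $\kappa=1/\sigma$. The ratio $G_3/G_1$ is the second moment of the density proportional to $q\exp(\kappa q-q^2/2)$ on $q>0$. It therefore increases strictly from $2$ to $\infty$ with $\kappa$.

\subsection{Isotropic patterns}

For $\Sigma=I/N$ we have $U=N\lambda$, $B=0$ and $d_j=(N-1)/(1+U)^j$, so (\ref{reg}) holds with $\theta=1$. As soon as $\alpha$ and $C\alpha$ exceed an absolute constant, (\ref{law}) gives $\sqrt U\asymp\alpha^{-1}+(C\alpha)^{-1/3}$ and
\begin{equation}
\epsilon_*\asymp\alpha^{-1}+C^{-1/6}\alpha^{-2/3}.
\end{equation}
A relative deviation larger than $\delta$ has probability at most $K/(\delta^4N)$, uniformly in these values of $M$ and $C$. For instance, $M$ may be exponentially large in $N$.

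If $N\to\infty$ and $\alpha^{-1}\ll C\ll\alpha^2$, equation (\ref{soft}) applies and yields
\begin{equation}
\epsilon_g\simeq\frac{\epsilon_0}{C^{1/6}\alpha^{2/3}},\qquad
\epsilon_0=(2\pi^4)^{-1/6}\ \ (k=1),\qquad \epsilon_0=(6\pi^2)^{-1/3}\ \ (k=2).
\end{equation}
For $k=2$, the crossover to the hard margin follows from (\ref{hard}), which gives $\alpha\epsilon_g\simeq G_3/(3\sqrt{2\pi}\,G_1^2)$. The hard margin corresponds to $G_3=3G_1$, that is $\kappa\approx0.64$, where this expression is $0.50$. At $\kappa=1.5$ it is $0.449$. These are the values found in~\cite{RG}.

\subsection{Power law spectra}

Consider now the model of~\cite{Cui}, in which $N=\infty$ and
\begin{equation}\label{power}
\omega_j\simeq j^{-a},\qquad e_j^2\asymp j^{-1-2a\rho},\qquad a>1,\quad\rho>0 .
\end{equation}
The teacher has finite norm when the source exponent $\rho$ exceeds $1/2$. Put $\rho_1=\min(\rho,1/2)$ and $\rho_2=\min(\rho,1)$. We leave aside $\rho=1/2$ and $\rho=1$, where $U$ or $B$ acquires a logarithm that does not change the exponents.

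Comparing sums with integrals gives, for $\lambda\to0$,
\[
d_1\simeq I_a\lambda^{-1/a},\qquad \frac{d_2}{d_1}\to1-\frac1a,\qquad I_a=\frac{\pi/a}{\sin(\pi/a)} .
\]
Hence (\ref{reg}) holds for every teacher. The sums $S_l=\sum_je_j^2\,[\lambda/(\omega_j+\lambda)]^l$, split at $j=\lambda^{-1/a}$, are of order $\lambda^{\min(2\rho,l)}$. Since $U=S_1/p$ and $B=(S_2-S_1^2)/p^2$, we get
\[
U\asymp\lambda^{2\rho_1},\qquad B\asymp\lambda^{2\rho_2}.
\]
More precisely, $U\simeq\|w_0\|^2\lambda$ for $\rho>1/2$. For $\rho>1$ we have $B\simeq B_0\lambda^2$, where $B_0>0$ is the variance of $1/\omega_j$ under the weights $e_j^2$.

Let $M\to\infty$ and $CM\to\infty$. By (\ref{law}), $\lambda\to0$ and so $d_2\to\infty$. Theorems~\ref{T1} and~\ref{T2} then give, for both values of $k$,
\begin{equation}\label{curve}
\lambda\asymp M^{-\frac a{1+a\rho_1}}+(CM)^{-\frac1{1+\rho_1}},\qquad
\epsilon_g^2\asymp\lambda^{2\rho_2}+\frac{\lambda^{\rho_1-1/a}}{M}.
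\end{equation}
For $C=\infty$ this proves the law predicted in~\cite{Cui},
\begin{equation}\label{nuh}
\epsilon_g\asymp M^{-\nu_h},\qquad \nu_h=\frac{a\rho_1}{1+a\rho_1}.
\end{equation}
We also obtain its prefactor. For $\rho>1/2$ we have $B/U\to0$, and eliminating $\lambda$ from (\ref{hard}) gives
\begin{equation}
\epsilon_g\simeq\left(\frac{2(a-1)\|w_0\|^2}{\pi^2a}\right)^{\frac1{a+2}}
\left(\frac{I_a}{\sqrt{2\pi}\,G_1M}\right)^{\frac a{a+2}},
\end{equation}
where $\kappa$ is the unique solution of $G_3/G_1=3a/(a-1)$.

At fixed finite $C$, equation (\ref{curve}) gives $\epsilon_g\asymp M^{-\nu}$ with
\[
\nu=\frac{\rho}{1+\rho}\quad(\rho<1/2),\qquad
\nu=\frac23\min\Big\{\rho,\;1-\frac1{2a}\Big\}\quad(\rho>1/2).
\]
The isotropic exponent $2/3$ is approached only for smooth teachers and very steep spectra.

\section{Optimization of the hyperparameter}\label{sec:opt}

For isotropic patterns, the best choice of $C$ changes only the prefactor of the hard margin curve. For power law spectra it can do more.

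\begin{theorem}\label{T3}
Assume (\ref{power}) with $\rho\ne1/2,1$, and let $k\in\{1,2\}$. Define
\begin{equation}
\nu_{opt}=\frac{2a\rho_2}{4a\rho_2+2-a}\quad\text{if }a<2\text{ and }\rho>1/2,\qquad
\nu_{opt}=\nu_h\quad\text{otherwise}.
\end{equation}
There is $c>0$ such that, for every sequence $C=C(M)$, we have $\epsilon_g\ge cM^{-\nu_{opt}}$ with probability tending to one. In the second case this order is attained by $C=\infty$. In the first case $\nu_{opt}>\nu_h$, and the order is attained by
\begin{equation}\label{Copt}
C_{opt}\asymp M^{\frac{4a(1-\rho_2)-2}{4a\rho_2+2-a}} .
\end{equation}
\end{theorem}

To prove this, we may pass to subsequences on which $CM$ is bounded or diverges. If it is bounded, $\epsilon_g$ stays away from zero, as shown at the end of the Appendix. If it diverges, (\ref{curve}) holds, and $\lambda$ is at least of the order of its hard margin value $\lambda_h=M^{-a/(1+a\rho_1)}$.

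For $\rho<1/2$, the first term of $\epsilon_g^2$ increases with $\lambda$ and equals $M^{-2\nu_h}$ at $\lambda_h$. For $\rho>1/2$ and $a\ge2$, the second term is nondecreasing and has this same value at $\lambda_h$. In both cases the hard margin has the best order.

For $\rho>1/2$ and $a<2$, the second term decreases with $\lambda$. The sum is smallest at $\lambda\asymp M^{-2a/(4a\rho_2+2-a)}$, which is much larger than $\lambda_h$. This cutoff is produced by $C\asymp\lambda^{-3/2}/M$, which is (\ref{Copt}), and it gives $\epsilon_g\asymp\lambda^{\rho_2}$. The proof is completed by noting that
\[
\frac1{\nu_{opt}}=2+\frac{2-a}{2a\rho_2}<2+\frac{2-a}{a}=\frac1{\nu_h}.
\]

For $\rho>1$ and $a<2$, the exponent rises from $a/(a+2)$ to $2a/(3a+2)$, that is, from about $1/3$ to about $2/5$ when $a$ is close to $1$. Moreover $C_{opt}\asymp M^{-2/(3a+2)}$ tends to zero, although the task is realizable. Here (\ref{soft}) applies, and the optimal curve is
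\begin{equation}
\pi^2\epsilon_g^2\simeq\min_{\lambda>0}\Big[B_0\lambda^2+\frac{c_k}{M}\Big(1-\frac1a\Big)I_a\|w_0\|\,\lambda^{1/2-1/a}\Big].
\end{equation}
It depends on $k$ only through $c_k/M$. The tuned machine with $k=1$ therefore needs $\sqrt3$ times as many examples as the one with $k=2$.

\section{Discussion}\label{sec:disc}

Equation (\ref{law}) has a simple interpretation. Measured along the teacher's field, the margin has width $1/r\asymp\sqrt U$ and contains about $M\sqrt U$ patterns. These patterns determine about $d_2$ components of the student, with a noise of the order of the margin width. The resulting variance is $Ud_2/(M\sqrt U)$. The term $B$ is the squared bias due to regularization.

For a teacher of finite norm, the cutoff is proportional to the square of the margin width. Widening the margin raises the noise but removes components, and the variance scales like the width to the power $1-2/a$. For $a<2$ the second effect dominates, so it pays to widen the margin until the bias becomes comparable to the variance. In the isotropic model this cannot occur, because $d_2$ stays of order $N$.

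The closeness of the tuned SMC to the best generalizer is also special to the isotropic model. Take $\rho>1/2$ and multiply the $j$-th feature by $j^{(a-a')/2}$, with $a'>2a\rho$. This leaves $e$ unchanged and replaces $(a,\rho)$ by $(a',a\rho/a')$. By (\ref{nuh}), the hard margin classifier on the new features has exponent $a\rho/(1+a\rho)$, which is strictly larger than $\nu_{opt}$. No choice of $C$ in the original machine matches it.

Our proofs require gaussian features, noiseless linear rules and a student without threshold. The non-monotonic and shifted rules of~\cite{RG} are not covered. We do not claim that the power $\delta^{-4}$ in Theorem~\ref{T1} is optimal.

\section{Conclusion}

The saddle point equations of the SMC hold with small relative error well outside the limit in which they were derived, and their accuracy is governed by an effective dimension. They turn the isotropic $2/3$ law and the hard margin scaling law for power law spectra into theorems. They also determine when a soft margin improves the learning exponent. It remains open whether this improvement persists for the non-gaussian features of actual kernels.

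\section{Appendix}

The symbols $c$ and $K$ denote positive constants that may change from line to line.

\subsection{Scalar estimates}

Put $L=1+\sigma$, $\bar\Delta=\min(\Delta,L)$, $P=\Pr(0<t<\Delta)$ and $f_0=\sqrt{2/\pi}$. The density of $rs$ is at most $f_0/r$. On $\{t>0\}$ we have $rs\le L(1+|\xi|)$ and $\varphi\le\bar\Delta(1+|\xi|)$. Hence, for fixed $j\ge1$ and $l\ge0$,
\begin{equation}\label{A1}
P\le K\bar\Delta/r,\qquad \E\big[\varphi^j(1+|\xi|+rs/L)^l\big]\le K\bar\Delta^jL/r .
\end{equation}
If $r/L$ is bounded below, the density of $rs$ is at least $c/r$ on $[0,3L]$. Restrict to $1\le\xi\le2$, and in the expectations also to $L/4\le rs\le L/2$. This gives
\begin{equation}\label{A2}
P\ge c\bar\Delta/r,\qquad \E\varphi^j\ge c\bar\Delta^jL/r,\qquad
\E[rs\varphi],\ \E[t\varphi]\ge c\bar\Delta L^2/r .
\end{equation}
We also need that
\begin{equation}\label{A3}
\E[s\varphi]\ge cLP\qquad\text{if }r\le L/4 .
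\end{equation}
Indeed, the event $\{\xi\ge1,\ 1\le s\le2\}$ shows that $\E[s\varphi]\ge c\bar\Delta$. On the other hand, $P\le K\bar\Delta/L$. For $\sigma\ge1$ this holds because the density of $t$ is at most $1/\sigma$. For $\sigma<1$, the density of $t-1$ is at most twice that of a centered gaussian, so the density of $t$ is at most $1$ on $(0,1/2)$.

For both values of $k$ we have $n/\min(\Delta,1)\asymp\cN$. Under the hypotheses of Theorem~\ref{T1}, inserting (\ref{A1}) and (\ref{A2}) in (\ref{sys}) gives
\begin{equation}\label{A4}
m\equiv M/r\asymp\cN,\qquad n\asymp m\bar\Delta,\qquad Ur^2\asymp1,\qquad\beta^2\asymp1/m .
\end{equation}
Together with (\ref{E3}), these relations imply (\ref{law}) and $D=m\sigma^2\ge d_2/K$.

\subsection{Proof of Theorem~\ref{T2} and of the two limits}

For $\lambda>0$ and $\sigma\ge0$, the left side of (\ref{E2}) increases from $0$ to $\infty$ with $r$, while the right side is positive and nonincreasing. This defines a continuous function $r(\lambda,\sigma)>0$. We seek a common zero of
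\[
f_1=MP-n,\qquad f_2=\sigma^2-Br^2-d_2\beta^2 .
\]

Suppose that $\lambda\le\lambda_0$ and $f_1\ge0$. Then $r\ge Ur\ge\E[s\varphi]/P$, so (\ref{A3}) forces $r\ge cL$ with an absolute constant. Now (\ref{A1}) and (\ref{A2}) give $Ur^2\ge cL^2$, and $n\le MP$ gives $\cN\le KM\sqrt U$. The last inequality fails for small $\lambda$, since $U\to0$ and $\liminf d_1\ge1$. So there is $\lambda_1<\lambda_0$ at which $f_1<0$ for all $\sigma$.

Suppose next that $\lambda\le\lambda_0$ and $f_1=0$. Gaussian integration by parts gives $M\E[\xi\varphi]=n\sigma$, and hence $\sigma^2=(M/n)\E[(t-1+rs)\varphi]$. Using (\ref{E2}), $\varphi^2\le t\varphi$ and $n\ge d_1$, we obtain
\[
f_2\ge\frac Mn\,\E\Big[\Big\{\Big(1-\frac BU\Big)rs+\Big(1-\frac{d_2}{d_1}\Big)t-1\Big\}\varphi\Big]
\ge\frac Mn(c\theta L-1)\,\E\varphi .
\]
Thus $f_2>0$ for $\sigma\ge\Lambda$, with a suitable $\Lambda=\Lambda(\theta)$. In particular, every solution with $\lambda\le\lambda_0$ has $\sigma<\Lambda$ and $r\ge c$.

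Finally, let $\lambda=\lambda_0$ and $\sigma\le\Lambda$, and suppose that $f_1\le0$. Then $r\le\E[s\varphi]/P$, and the right side is at most $K/r$ when $r\ge1$. So $r\le K$, which implies $\E[s\varphi]\ge c\bar\Delta$. Equation (\ref{E2}) then gives $M\le K\cN(\lambda_0)$. For larger $M$ we must therefore have $f_1>0$ at $\lambda_0$.

Consider the rectangle $[\lambda_1,\lambda_0]\times[0,\Lambda]$. The function $f_2+J\sigma|f_1|$ is negative on the side $\sigma=0$. By compactness, it is positive on the side $\sigma=\Lambda$ for large $J$. The Poincar\'e--Miranda theorem gives a common zero of this function and $f_1$, which solves (\ref{sys}). With (\ref{A4}), this proves Theorem~\ref{T2}.

If $U\to0$, then $r\to\infty$. By dominated convergence, the density of $rs$ may be replaced by $f_0/r$ on the positive axis. For $k=2$ this gives
\[
\big(P,\ \E[rs\varphi],\ \E\varphi^2\big)\simeq\frac{f_0}{r}\Big(\sigma G_1,\ \frac{\sigma^3G_3}6,\ \frac{\sigma^3G_3}3\Big),
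\]
and substitution in (\ref{sys}) yields (\ref{hard}).

Under the hypotheses of (\ref{soft}) we also have $\sigma^2\asymp B/U+d_2/\cN\to0$. For $k=2$ the three quantities become $(f_0/r)(1,1/6,1/3)$, and $n\simeq1/(2C\lambda)$. For $k=1$ we have $\Delta\to0$, and they become $(f_0/r)(\Delta,\Delta/2,\Delta^2)$. In both cases $f_0M/r\simeq1/(kC\lambda)$. The pair $(Ur^2,\ \beta^2f_0M/r)$ tends to $(1/2,1)$ for $k=1$ and to $(1/6,1/3)$ for $k=2$. These relations give (\ref{soft}).

\subsection{Proof of Theorem~\ref{T1}}

Here all constants, including those in $O(\cdot)$, depend only on $\Lambda$. Put $\varepsilon=c_0\delta^2\sigma$, where the small constant $c_0$ is chosen last. Call an event \emph{likely} if it fails with probability at most $K/(c_0^2\delta^4D)$.

By (\ref{A4}), $D\asymp\sigma^2/\beta^2$. Chebyshev's inequality shows that a variable of variance $O(\beta^2)$ is likely to be within $\varepsilon$ of its mean, and one of variance $O(\beta^2\sigma^2)$ within $\varepsilon\sigma$. A binomial count with mean at least $cm\delta\sigma$ is likely to be within any fixed relative distance of its mean. We intersect a bounded number of likely events.

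\paragraph*{Step 1: comparison.}
Write $C'=\lambda C$ and $\|u\|_*^2=\lambda\|w\|^2$, with scalar product $\langle\cdot,\cdot\rangle_*$. For $k=1$ let $Y=[0,C']^M$ and $\psi=0$. For $k=2$ let $Y=[0,\infty)^M$ and $\psi(y)=\|y\|^2/(4C')$.

From now on $s$ also denotes the vector with entries $s_i=|e\cdot z_i|$. The vector of aligned fields is $r_us+Gv_u$, where $G$ is a standard gaussian matrix on $e^\perp$, independent of $s$. Therefore $\lambda E_{C,k}=\sup_{y\in Y}\cL$, where
\[
\cL(u,y)=\tfrac12\|u\|_*^2+y\cdot(\mathbf 1-r_us)-y\cdot Gv_u-\psi(y).
\]
Let $\xi\in\mathbb R^M$ and $g\in\mathbb R^N$ be new independent standard gaussian vectors, and put
\[
\cA(u,y)=\tfrac12\|u\|_*^2+y\cdot(\mathbf 1-r_us+\sigma_u\xi)-\|y\|\,g\cdot v_u-\psi(y).
\]
The gaussian min-max theorem~\cite{Gordon,TOH,MM} states that, for compact sets $\mathcal S$ and $Y'\subset Y$ and any number $\Phi$,
\begin{equation}\label{gordon}
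\begin{aligned}
\Pr\big(\inf_{\mathcal S}\max_{Y'}\cL<\Phi\big)&\le2\Pr\big(\inf_{\mathcal S}\max_{Y'}\cA\le\Phi\big),\\
\Pr\big(\max_{Y'}\inf_{\mathcal S}\cL>\Phi\big)&\le2\Pr\big(\max_{Y'}\inf_{\mathcal S}\cA\ge\Phi\big).
\end{aligned}
\end{equation}
The second line is the first with signs and roles exchanged, and neither requires convexity. We apply them conditionally on $s$, so $\Phi$ may depend on $s$.

They extend to any set $\mathcal S$ of students, also for $N=\infty$. Indeed, both functions are continuous in $w$, so we may exhaust a countable dense subset of $\mathcal S$ by finite sets. In the second line we use that a decreasing limit of continuous functions commutes with the maximum over a compact set.

\paragraph*{Step 2: a reference point.}
With scalar functions acting componentwise, define
\begin{gather*}
t=\mathbf 1-rs+\sigma\xi,\qquad y^*=\varphi(t)/n,\qquad\hat\beta=\|y^*\|,\\
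v^*=rb+\hat\beta Tg,\qquad u^*=re+v^*,\qquad\sigma^*=\|v^*\| .
\end{gather*}
The four sums below have independent terms. Their means follow from (\ref{sys}) and (\ref{A1}), and their variances are $O(\beta^2)$ by (\ref{A1}) and (\ref{A4}). So it is likely that
\begin{equation}\label{conc}
\hat\beta^2/\beta^2=1+O(\varepsilon),\quad y^*\cdot\xi=\sigma+O(\varepsilon),\quad
r\,y^*\cdot s=Ur^2+O(\varepsilon),\quad y^*\cdot\mathbf 1=O(1).
\end{equation}
The variables $\beta r\,g\cdot b$, $\beta^2g\cdot Tg$ and $\|rb+\beta Tg\|^2$ have means $0$, $\beta^2d_1$ and $\sigma^2$. By (\ref{E3}) and $T\le1$, their variances are at most $4\beta^2\sigma^2$. Hence it is likely that
\begin{equation}\label{conc2}
\hat\beta r\,g\cdot b=O(\varepsilon\sigma),\qquad g\cdot v^*=d_1\hat\beta+O(\varepsilon\sigma/\beta),\qquad\sigma^*=\sigma+O(\varepsilon).
\end{equation}

Observe that $u^*=F(\hat\beta g+\gamma e)$ with $\gamma=(r-\hat\beta\,e\cdot Fg)/p$, and that $F^{-1}=1+\lambda\Sigma^{-1}$. It follows that every student $u$ satisfies
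\begin{equation}\label{id}
\langle u^*,u\rangle_*+v^*\cdot v_u=\hat\beta\,g\cdot v_u+\ell\,r_u,\qquad \ell=Ur-\hat\beta\,g\cdot b .
\end{equation}
Taking $u=u^*$ gives
\begin{equation}\label{norm}
\|u^*\|_*^2=d_1\hat\beta^2+Ur^2-\sigma^2+O(\varepsilon\sigma)=O(1).
\end{equation}

\paragraph*{Step 3: upper bound on the energy.}
Let $\zeta(t)=(t-d_1\varphi(t)/n)_+$. This is $(t-\Delta)_+$ for $k=1$ and $t_+/(2C'n)$ for $k=2$. Put
\[
W_2=C'\zeta^k,\qquad W_1=W_2+\frac{d_1\varphi^2}{2n^2},
\]
with $W_2=0$ for the hard margin. Both functions are convex and vanish on the negative axis, and $0\le W_2'\le W_1'=\varphi/n$. For any $q\in\mathbb R^M$ and $y\in Y$,
\begin{equation}\label{dual}
y\cdot q\le\frac{d_1}n\|\varphi(q)\|\,\|y\|+y\cdot\zeta(q),\qquad
y\cdot\zeta(q)-\psi(y)\le\sum_iW_2(q_i),
\end{equation}
with equality in both when $y=\varphi(q)/n$.

Consider the convex functions $H_j(\sigma')=\sum_iW_j(1-rs_i+\sigma'\xi_i)$. At $\sigma'=0$ and $\sigma'=2\sigma$, the derivative $H_j'$ has variance $O(\beta^2)$ by (\ref{A1}). To bound its mean, note that $W_j'$ increases from $0$ and that $rs_1$ has density at most $f_0/r$. The function $q\mapsto M\E W_j'(q-rs_1)$ therefore has slope between $0$ and $f_0M\varphi(q)/(rn)\le K(1+|q|)$. Gaussian integration by parts shows that the mean is $O(\sigma)$.

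By convexity, it is thus likely that both $H_j$ are $K\sigma$-Lipschitz on $[0,2\sigma]$. Put $t'=\mathbf 1-rs+\sigma^*\xi$ and $\beta'=\|\varphi(t')\|/n$. Applying the Lipschitz bound to $H_2$ and to $H_1-H_2$, and using (\ref{conc2}), we get
\begin{equation}\label{shift}
H_2(\sigma^*)=H_2(\sigma)+O(\varepsilon\sigma),\qquad
d_1\beta'=d_1\hat\beta+O(\varepsilon\sigma/\beta)=g\cdot v^*+O(\varepsilon\sigma/\beta).
\end{equation}

Define the reference energy, which depends only on $s$, by
\[
\Phi_0=\tfrac12(Ur^2-\sigma^2)+\E[H_1(\sigma)\mid s].
\]
By the gaussian Poincar\'e inequality, $H_1(\sigma)-\E[H_1(\sigma)\mid s]$ has variance at most $\beta^2\sigma^2$. With (\ref{conc}), (\ref{conc2}), (\ref{norm}) and the equality case of (\ref{dual}), it is likely that
\begin{equation}\label{value}
\cA(u^*,y^*)=\tfrac12\|u^*\|_*^2+H_2(\sigma)+O(\varepsilon\sigma)=\Phi_0+O(\varepsilon\sigma).
\end{equation}
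Now use (\ref{dual}) with $q=t'$, together with (\ref{shift}). For every $y\in Y$ this gives
\begin{equation}\label{upper}
\cA(u^*,y)\le\Phi_0+K\varepsilon\sigma(1+\|y\|/\beta).
\end{equation}

\paragraph*{Step 4: the size of the multipliers.}
We test with the student $2u^*$, for which the coefficient of $y$ in $\cA$ is $2(t'-\frac14\mathbf 1)-\frac12\mathbf 1$. Let $\beta''=\|\varphi(t'-\frac14\mathbf 1)\|/n\le\beta'$. For both values of $k$,
\[
2y\cdot\zeta(t')-\psi(y)-\tfrac12\,y\cdot\mathbf 1\le8H_2(\sigma^*)-\frac{\|y\|^2}{8C'} .
\]
For $k=1$ this follows from $y_i\le C'$, and for $k=2$ from completing the square. Also $H_2(\sigma)\le y^*\cdot t=O(1)$. Apply the first inequality in (\ref{dual}) with $q=t'-\frac14\mathbf 1$. Since $\zeta$ is nondecreasing, (\ref{norm}) and (\ref{shift}) give
\[
\cA(2u^*,y)\le K+K\varepsilon\sigma\frac{\|y\|}\beta-2d_1(\beta'-\beta'')\|y\|-\frac{\|y\|^2}{8C'} .
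\]

For $\|y\|\ge\beta$, the last two terms add up to at most $-c\|y\|/\beta$. If $C'd_1\le1$, this holds because $1/C'\asymp m\asymp\beta^{-2}$.

If $C'd_1>1$, then $\Delta\ge1$ and $d_1\asymp n\asymp m$, and (\ref{shift}) gives $\beta'=O(\beta)$. It is likely that at least $cm$ indices have $1/4\le rs_i\le1/2$ and $|\xi_i|\le1/(8\Lambda)$. Each has $1/4\le t_i'\le1$, and contributes at least $1/(16n^2)$ to $\beta'^2-\beta''^2$. Hence $d_1(\beta'-\beta'')\ge c/\beta$, as claimed.

Consequently there is a constant $K_1\ge2$ such that, for small $c_0$,
\begin{equation}\label{sphere}
\cA(2u^*,y)\le-1\qquad\text{for all }y\in Y\text{ with }\|y\|=K_1\beta .
\end{equation}
Let $Y_1=\{y\in Y:\|y\|\le K_1\beta\}$.

\paragraph*{Step 5: a lower bound for all students.}
Write $X=r_u/r-1$ and $S=\sigma_u-\sigma^*$. Identity (\ref{id}) gives
\begin{align*}
\cA(u,y^*)-\cA(u^*,y^*)={}&\tfrac12\big[\|u-u^*\|_*^2+\|v_u-v^*\|^2-S^2\big]\\
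&+(y^*\cdot\xi-\sigma^*)S+r(\ell-y^*\cdot s)X .
\end{align*}
The coefficients in the second line are $O(\varepsilon)$. The bracket is nonnegative by the triangle inequality. It is also at least $Ur^2X^2-S^2$, by the Cauchy--Schwarz inequality $(e\cdot q)^2\le p\,(q\cdot F^{-1}q)$ with $q=u-u^*$.

Since $Ur^2\asymp1$, the bracket is therefore at least $(c|X|-|S|)_+^2$. This absorbs the term $O(\varepsilon|X|)$ at a cost $O(\varepsilon|S|+\varepsilon^2)$. By (\ref{value}),
\begin{equation}\label{lower}
\cA(u,y^*)\ge\Phi_0-K\varepsilon(\sigma+\sigma_u)\qquad\text{for all }u .
\end{equation}

\paragraph*{Step 6: students with a wrong angle.}
Put $\vartheta=r_u/r$, $Z=\sigma_u-\sigma\vartheta$ and $V=|\vartheta|+\sigma_u/\sigma$. We have to exclude the set
\[
\mathcal S=\{u:\ |Z|\ge\delta\sigma|\vartheta|\}.
\]
It contains all students with $r_u\le0$, and on it $|Z|\ge\delta\sigma V/3$. Any $y\in Y$ with $\|y\|=\hat\beta$ lies in $Y_1$ and has $\psi(y)=\psi(y^*)$, so that
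\begin{equation}\label{gain}
\cA(u,y)-\cA(u,y^*)=(y-y^*)\cdot\big[(1-\vartheta)\mathbf 1+\vartheta t+Z\xi\big].
\end{equation}
We use three such vectors.

Let $\eta=\delta\sigma/\Lambda\le1$, and let $y^\pm$ be the permutation of $y^*$ that is ordered like $t\pm\eta\xi$. We claim that it is likely that
\begin{equation}\label{swap}
(y^\pm-y^*)\cdot(t\pm\eta\xi)\ge c\eta^2 .
\end{equation}
Take the upper sign. Since $y_i^*=n^{-1}\int_0^\Delta1_{\{t_i>q\}}\,dq$, the left side equals $n^{-1}\int_0^\Delta\Gamma_q\,dq$. Here $\Gamma_q\ge0$ is the increase of $\sum(t_i+\eta\xi_i)$ when the index set $\{i:t_i>q\}$ is replaced by the best set of the same size. For $0<q<\min(\Delta,1)/2$, consider the sets
\[
\{i:\ q<t_i<q+\eta/4,\ 0\le\xi_i\le1\},\qquad\{i:\ q-\eta/4<t_i<q,\ 2\le\xi_i\le3\}.
\]
Exchanging an index of the first set for one of the second gains at least $\eta/2$.

By the lower bound on the density of $rs_i$, both sets have mean size at least $cm\eta$. So $\Gamma_q\ge cm\eta^2$, except with probability $K/(m\eta)$. By Markov's inequality, it is likely that this holds for at least half of these values of $q$. As $n\asymp m\min(\Delta,1)$, inequality (\ref{swap}) follows. For the lower sign, interchange the two ranges of $\xi_i$.

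We have $(y^\pm-y^*)\cdot\mathbf 1=0$, and $(y^\pm-y^*)\cdot t\le0$ because $y^*$ is ordered like $t$. On $\mathcal S$ we also have $|Z|/\eta\ge\vartheta$. Choosing $y^\pm$ according to the sign of $Z$, the gain (\ref{gain}) is at least
\begin{equation}\label{gain1}
\frac{|Z|}\eta\,(y^\pm-y^*)\cdot(t\pm\eta\xi)\ge c\,\delta^2\sigma^2V .
\end{equation}

The third vector deals with small $V$. We have $\Pr(t_i>0)\le K/r$, and the event $\{\xi_i\le0,\ s_i\ge\Lambda\}$ shows that $\Pr(t_i>0)\le1-c$. For a large constant $K_2$, it follows that $\Pr(rs_i\le K_2)\ge(1+c)\Pr(t_i>0)$. Let $I=\{i:rs_i\le K_2\}$, and let $n_+$ be the number of positive $t_i$. It is likely that
\[
|I|\asymp m,\qquad |I|\ge(1+c)n_+,\qquad\Big|\sum_{i\in I}\xi_i\Big|\le m .
\]

Let $y^0$ equal $\hat\beta/\sqrt{|I|}$ on $I$ and zero elsewhere. It belongs to $Y$, since $\hat\beta^2\le C'^2n_+$ when $k=1$. By the Cauchy--Schwarz inequality,
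\[
(y^0-y^*)\cdot\mathbf 1\ge\hat\beta\big(\sqrt{|I|}-\sqrt{n_+}\big)\ge c .
\]
The scalar products of $y^0$ and $y^*$ with $rs$ and with $\xi$ are $O(1)$. So for $y=y^0$ the gain (\ref{gain}) is at least $c-KV$.

We use $y^0$ when $V$ is below a small constant, and (\ref{gain1}) otherwise. The loss in (\ref{lower}) is at most $Kc_0\delta^2\sigma^2(1+V)$. Hence there is a constant $c_*>0$, independent of $c_0$, such that for small $c_0$
\begin{equation}\label{gap}
\inf_{\mathcal S}\max_{Y_1}\cA\ge\Phi_0+3c_*\delta^2\sigma^2 .
\end{equation}

\paragraph*{Step 7: end of the proof.}
Choose $c_0$ so small that the right side of (\ref{upper}) is less than $\Phi_0+c_*\delta^2\sigma^2$ on $Y_1$. Let $\mathcal D(y)=\inf_u\cL(u,y)$. By (\ref{gordon}), (\ref{upper}), (\ref{sphere}) and (\ref{gap}), it is likely that
\[
\max_{Y_1}\mathcal D\le\Phi_0+c_*\delta^2\sigma^2,\qquad
\inf_{\mathcal S}\max_{Y_1}\cL\ge\Phi_0+2c_*\delta^2\sigma^2,
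\]
and that $\mathcal D(y)<0$ for all $y\in Y$ with $\|y\|=K_1\beta$.

Since $\mathcal D$ is concave and $\mathcal D(0)=0$, its maximum over $Y$ is attained in $Y_1$. The minimization of (\ref{cost}) is a convex quadratic program on the span of the patterns. It is almost surely feasible even for $C=\infty$, because a long enough truncation of the teacher separates the training set.

Strong duality therefore gives $\min\lambda E_{C,k}=\max_{Y_1}\mathcal D$. Every student in $\mathcal S$ has a larger cost. So the minimizer has $r_u>0$ and $|\sigma_u/r_u-\sigma/r|<\delta\sigma/r$. By concavity of the arctangent, $|\epsilon_g-\epsilon_*|\le\delta\epsilon_*$, and Theorem~\ref{T1} is proved.

\subsection{Bounded $CM$}

Let $\Sigma$ and $e$ be as in (\ref{power}), and suppose that $A=CM$ stays bounded. If $w$ minimizes (\ref{cost}), then $w/A$ minimizes the $1$-strongly convex function
\[
\tilde w\mapsto\frac12\|\tilde w\|^2+\frac1{AM}\sum_i(1-A\tau_i\,\tilde w\cdot x_i)_+^k .
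\]
Let $\bar w$ minimize its expectation. Comparison with $0$ gives $\|A\bar w\|^2\le2A$. The gradient at $\bar w$ is centered and has mean square $O(1/M)$, so $w/A-\bar w\to0$ in probability.

Put $\bar u=\Sigma^{1/2}\bar w$ and $h=A\tau\,\bar w\cdot x$. Gaussian integration by parts turns the stationarity condition into
\[
\Sigma^{-1}\bar u=\ell e-\mu v_{\bar u},\qquad \ell=k\,\E[s(1-h)^{k-1};\,h<1]\ge c .
\]
Here $\mu/A$ is the density of $h$ at $1$ for $k=1$, and $2\Pr(h<1)$ for $k=2$. In both cases $0\le\mu\le2A$.

Taking the scalar product with $\bar u$ shows that $r_{\bar u}\ge0$. Therefore $\bar u=\ell'\,\Sigma(1+\mu\Sigma)^{-1}e$ with $\ell'=\ell+\mu r_{\bar u}\ge c$. Since $e$ is not an eigenvector of $\Sigma$, both the norm of $\bar u$ and its angle with $e$ are bounded below, uniformly for bounded $\mu$. Thus $\epsilon_g$ stays away from zero with probability tending to one.

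\end{document}
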